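\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[a4paper, total={6in, 9in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}

\title[Failure of the convexity estimate]{Failure of the a priori convexity estimate for hypersurfaces moving by concave curvature functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Huisken--Sinestrari convexity estimate does not extend, in its usual a priori form, to flows by general concave functions of the principal curvatures. On the $k$-positive cone, $4\le k\le n-1$, every strictly concave speed vanishing at the boundary has $C^1$-small concave perturbations with the following property. Convex hypersurfaces whose principal curvatures are at most one develop regions of arbitrarily large curvature which are non-convex by a fixed scale-invariant amount. The initial diameters are unbounded, but only polynomially large in the curvature attained. After rescaling, these regions converge to an entire, noncollapsed, uniformly $k$-convex translating solution which is not convex.
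\end{abstract}

\maketitle

\section{Introduction}

A family of hypersurfaces $M_t=F(M,t)$ in $\R^{n+1}$ moves with speed $\gamma$ if
\begin{equation}\label{eq:flow}
\partial_tF=-G\nu,\qquad G=\gamma(\lambda_1,\dots,\lambda_n).
\end{equation}
Here $\nu$ is the outward unit normal, $\lambda_1\le\dots\le\lambda_n$ are the principal curvatures, and $\gamma$ is symmetric, increasing and homogeneous of degree one. The choice $G=H=\lambda_1+\dots+\lambda_n$ gives mean curvature flow.

The study of singularities in mean-convex mean curvature flow rests on the convexity estimate of Huisken--Sinestrari \cite{HS99} and White \cite{White}: for each $\varepsilon>0$,
\begin{equation}\label{eq:CE}
\lambda_1\ge-\varepsilon G-C_\varepsilon .
\end{equation}
Thus the second fundamental form is nonnegative on any limit of rescalings at points of unbounded curvature. This is the first step in the construction of flows with surgery \cite{HS09}. Haslhofer--Kleiner \cite{HK} showed that, for embedded solutions, $C_\varepsilon$ depends only on the initial curvature bound and noncollapsing constant.

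Andrews--Langford--McCoy proved \eqref{eq:CE} for all convex speeds \cite{ALM14}, and for surfaces without any assumption on the Hessian of the speed \cite{ALM15}; local versions are due to Langford--McCoy \cite{LM}. For applications in Riemannian manifolds one needs concave speeds, since these can be chosen to preserve $k$-convexity. Brendle--Huisken \cite{BH} obtained \eqref{eq:CE} for strictly concave flows of two-convex hypersurfaces. Lynch \cite{Lynch} obtained it for $k$-convex hypersurfaces, $3\le k\le n-1$, moving with speed
\[
\gamma_{k,\rho}(\lambda)=\Big(\sum_{i_1<\dots<i_k}\frac{\rho}{\lambda_{i_1}+\dots+\lambda_{i_k}}+\frac{1-\rho}{\lambda_1+\dots+\lambda_n}\Big)^{-1}
\]
when $\rho>0$ is small. He also observed that every concave speed vanishing at the boundary of its cone can be interpolated with $H$ in this way to give a flow satisfying \eqref{eq:CE}. It is natural to ask whether concavity alone suffices, as it does for the cylindrical estimates \cite{LL} and for interior noncollapsing \cite{ALM13}.

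Our main result is that it does not, and that the bad speeds are $C^1$-dense. Throughout, $n\ge4$ and $\Gamma\subset\R^n$ is an open, symmetric, convex cone containing the positive cone, such that
\begin{equation}\label{eq:cone}
(0,0,0,1,\dots,1)\in\Gamma,\qquad \tr\lambda>0\ \text{ for all }\lambda\in\overline\Gamma\setminus\{0\}.
\end{equation}
We call $\gamma:\Gamma\to(0,\infty)$ a \emph{concave speed} if it is smooth, symmetric and one-homogeneous, its first derivatives are positive, its Hessian is negative in all non-radial directions, and it extends continuously by zero to $\partial\Gamma$. Examples are $\gamma_{k,\rho}$ on the $k$-positive cone, for $4\le k\le n-1$ and $\rho\in(0,1]$, and $H-\frac12|A|$ on the cone where it is positive.

\begin{theorem}\label{thm:main}
Let $\gamma_0$ be a concave speed on $\Gamma$ and let $\tau>0$. There is a concave speed $\gamma$ on $\Gamma$, equal to $\gamma_0$ near $\partial\Gamma\setminus\{0\}$ and satisfying $|\dot\gamma-\dot\gamma_0|\le\tau$, for which the following holds. There are $\varepsilon>0$, a sequence $L_j\to\infty$, and smooth compact embedded solutions $\{M^j_t\}_{t\in[0,L_j]}$ of \eqref{eq:flow} such that:
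\begin{enumerate}[(i)]
\item $M_0^j$ is strictly convex and $\diam M_0^j\le3L_j^5$. At each of its points, $\lambda_4=\dots=\lambda_n\le1$ and the inscribed radius is $1/\lambda_n$.
\item At some point of $M^j_{L_j}$ we have
\[
G\ge\varepsilon\sqrt{L_j}\qquad\text{and}\qquad\lambda_1\le-\varepsilon G .
\]
\end{enumerate}
\end{theorem}

By (i), the initial hypersurfaces have uniformly bounded curvature, and are uniformly four-convex and uniformly noncollapsed. Hence there is no estimate \eqref{eq:CE} whose constant depends only on such data. Moreover, any constant $C_{\varepsilon/2}$ valid for $M^j_t$ is at least a fixed multiple of $(\diam M_0^j)^{1/10}$. This should be compared with Stampacchia iteration, the method of \cite{HS99,ALM14,BH,Lynch}. There the size of the solution enters through the $L^p$-norm of a quantity weighted by $G^{c/\sqrt p}$, with $p$ as large as one likes, so the constants grow more slowly than any power of the area (compare the results on ancient solutions in \cite{LL}).

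Taking $\gamma_0=\gamma_{k,\rho}$ with $\rho$ small, we see that the estimate of \cite{Lynch} is unstable under $C^1$-small concave perturbations of the speed. We also see that the speeds in Theorem \ref{thm:main} can be arbitrarily $C^1$-close to $H$ on compact subsets of the cone.

It has been known since the work of Andrews--McCoy--Zheng \cite{AMZ} that a concave flow can lose convexity, unless the speed satisfies an inverse-concavity condition such as that of \cite{And07}. (For a recent use of such conditions in the non-convex setting, see \cite{SZ}.) Their examples concern a short time at the scale of the initial data, and so do not bear on \eqref{eq:CE}. The difficulty here is to make the loss of convexity survive a blow-up.

\subsection{Translating solutions}
The blow-up limit in our examples can be identified.

\begin{theorem}\label{thm:translator}
For the speed $\gamma$ of Theorem \ref{thm:main} there is a smooth, non-convex function $f:\R^n\to\R$ whose graph moves by vertical translation under \eqref{eq:flow}. On the graph, $\lambda/G$ lies in a compact subset of $\Gamma$, and the inscribed radius is at least $c/G$ for some $c>0$. This solution is a smooth limit of parabolic rescalings of the solutions $M_t^j$.
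\end{theorem}

By contrast, noncollapsed ancient solutions of mean curvature flow are convex \cite{HK}.

\subsection{Outline}
Section \ref{sec:prelim} fixes notation and introduces the perturbed speeds. They are obtained from $\gamma_0$ by adding a shallow concave crease, rounded off at a small width $\delta$.

In Section \ref{sec:translators} we evolve long thin cones with a rounded tip. The tip sharpens, and a blow-up there is a translating graph. This is proved with the scaling Jacobi field used by Smoczyk \cite{Smoczyk}. By adjusting the cross-section of the cone we prescribe the eccentricity of one level set of the graph, much as in the constructions of translators by Wang \cite{XJWang} and Hoffman--Ilmanen--Mart\'in--White \cite{HIMW}.

If these graphs were all convex, their level sets would converge to an ancient solution in $\R^n$ satisfying the differential Harnack inequality of Hamilton \cite{Ham} and Andrews \cite{And94b}. This link between the Harnack inequality and convexity in one more dimension is well known; see \cite{HT}. We derive it in Section \ref{sec:sections}, and show that the curvature of such a solution crosses the crease transversally.

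In Section \ref{sec:harnack} we prove that the Harnack inequality cannot survive the crossing. The region of the hypersurface lying on one side of the crease closes up, and there the speed is modelled on a solution of a two-phase heat equation. Its time derivative has no lower bound independent of $\delta$. This is related to the failure of higher regularity for fully nonlinear parabolic equations found by Caffarelli--Stefanelli \cite{CS}. The theorems are deduced in Section \ref{sec:proof}.

\begin{remark}
We do not construct a single compact solution on which \eqref{eq:CE} fails. Our results leave open whether \eqref{eq:CE} holds with a constant allowed to depend in an arbitrary way on $M_0$. The construction also uses three flat directions, through \eqref{eq:cone}, so it says nothing about the three-positive cone.
\end{remark}

\section{Notation and preliminary results}\label{sec:prelim}

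Set $d=n-2$. We write points of $\R^{n+1}=\R\times\R^2\times\R^d$ as $X=(x,y,z)$, and put $w=(y,z)\in\R^n$. The unit vectors along the $y_1$- and $z_1$-axes are $e_y$ and $e_z$. We write $\dot\gamma^i$ for derivatives with respect to eigenvalues, and $\dot\gamma^{pq}$ for derivatives with respect to matrix entries. A concave speed is also concave as a function of symmetric matrices \cite{And07}.

Fix a concave speed $\gamma_0$. We only consider concave speeds $\gamma$ with
\begin{equation}\label{eq:comparable}
\tfrac12\gamma_0\le\gamma\le\gamma_0 .
\end{equation}
Define
\[
C_0=\frac{2}{\gamma_0(0,0,0,1,\dots,1)},\qquad c_0=\frac1{4\gamma_0(1,\dots,1)},
\]
and let $\Gamma'=\{\lambda\in\Gamma:\tr\lambda\le nC_0\gamma_0(\lambda)\}$. This is a convex cone, and $\Gamma'\cap\{\tr=1\}$ is a compact subset of $\Gamma$. Hence, where $\lambda\in\Gamma'$, we have $|A|\le CG$ and $\dot\gamma^{pq}$ is uniformly positive definite.

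\subsection{Evolution equations}
Along \eqref{eq:flow} the position vector satisfies $(\partial_t-\dot\gamma^{pq}\nabla_p\nabla_q)X=0$. We call $\varphi$ a \emph{Jacobi field} if
\[
(\partial_t-\dot\gamma^{pq}\nabla_p\nabla_q)\varphi=\dot\gamma^{pq}A^2_{pq}\,\varphi .
\]
The flow is invariant under time translations, rigid motions and parabolic dilations. Therefore $G$, the components of $\nu$, and the functions
\[
J=y_1\nu_{z_1}-z_1\nu_{y_1},\qquad S_P=\langle X-P,\nu\rangle+2tG\quad(P\in\R^{n+1})
\]
are Jacobi fields.

We use the following facts about compact embedded initial hypersurfaces with $\lambda\in\Gamma$. There is a unique short-time solution, and it depends continuously on the data. The maximum of $H/G$ is nonincreasing, and the solution continues for as long as $G$ is bounded (see \cite{And94a} and \cite[Section 3]{Lynch}). The solution remains embedded and obeys the comparison principle, and the minimum of the product of $G$ with the inscribed radius is nondecreasing \cite{ALM13}.

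We write $\Omega_t$ for the compact region bounded by $M_t$. These regions decrease in time. On the set swept out by the flow, the arrival time $u$, defined by $M_t=\{u=t\}$, is smooth and satisfies $Du=-\nu/G$.

\subsection{Interior estimates}
The graph of a function $v$, with the enclosed region lying above it, solves \eqref{eq:flow} precisely when
\begin{equation}\label{eq:graph}
v_t=\gamma(B\,D^2v\,B),\qquad B=(I+Dv\otimes Dv)^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:interior}
Suppose $\Lambda^{-1}\le\dot\gamma^i\le\Lambda$ on $\Gamma'$. Let $v$ solve \eqref{eq:graph} on a parabolic cylinder, with $\lambda\in\Gamma'$ and $|Dv|+|A|\le K$. On any smaller cylinder, $D^2v$ and $v_t$ satisfy a H\"older estimate depending only on $n$, $\Lambda$, $K$ and the cylinders. All higher derivatives satisfy bounds which depend in addition on $\gamma$.
\end{lemma}

\begin{proof}
Replace $\gamma$ by the infimum of its tangent linear functions at matrices with eigenvalues in $\Gamma'$. This does not change the equation, and gives a concave, uniformly elliptic function on all symmetric matrices. As $D^2v$ and $v_t$ are bounded, $B$ is H\"older continuous. The first claim is the Evans--Krylov estimate for concave equations with H\"older coefficients \cite{LWang}, and the second follows from Schauder theory.
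\end{proof}

We also need three interior estimates for a uniformly parabolic linear operator $\partial_t-\cL$ in nondivergence form with bounded coefficients; see \cite[Chapter VII]{Lieberman}. Let $p$ be large.
\begin{enumerate}[(P1)]
\item Interior $W^{2,1}_p$-estimates hold if the leading coefficients are sufficiently close, in the supremum norm, to fixed smooth ones.
\item If $(\partial_t-\cL)v\le g$, then the interior supremum of $v$ is at most $C(\|v\|_{L^p}+\|g\|_{L^p})$.
\item If $v\ge0$ and $(\partial_t-\cL)v\ge-g$, then for some $p_0>0$ the $L^{p_0}$-norm of $v$ on an interior cylinder is at most $C(\inf v+\|g\|_{L^p})$. The infimum is taken over an interior cylinder at strictly later times.
\end{enumerate}
The constants in (P2) and (P3) do not depend on any continuity of the coefficients.

\subsection{The perturbed speeds}\label{sec:speeds}
Fix a smooth convex function $\beta$ with $\beta(s)=0$ for $s\le0$ and $\beta'(s)=1$ for $s\ge1$. Then
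\begin{equation}\label{eq:beta}
0\le\beta'\le1,\qquad s-1\le\beta(s)\le s_+,\qquad\beta(s)-s\beta'(s)\ge-1 .
\end{equation}
Put $\beta_\delta(s)=\delta\beta(s/\delta)$. For a number $\mu\in(0,1)$, to be fixed in Section \ref{sec:harnack}, let
\[
\lambda^*=(0,\mu,1,\dots,1),\qquad\omega_*=\gamma_0(\lambda^*)/\mu .
\]
Choose a smooth, symmetric, zero-homogeneous function $\chi:\Gamma\to[0,1]$ which equals one near $\lambda^*$. We take it to be supported in a small conical neighbourhood of the permutations of $\lambda^*$, on which the second smallest entry $\lambda_2$ is positive and simple. For $b,\delta\in(0,1]$ define
\begin{equation}\label{eq:speed}
\gamma_{b,\delta}=\gamma_0-b\,\chi\,\lambda_2\,\beta_\delta(\xi),\qquad\xi=\omega_*-\gamma_0/\lambda_2 .
\end{equation}

\begin{lemma}\label{lem:speed}
There are constants $b_0$ and $C$, independent of $\delta$, with the following property. For $b\le b_0$, the function $\gamma_{b,\delta}$ is a concave speed satisfying \eqref{eq:comparable}, and
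\[
|\dot\gamma_{b,\delta}-\dot\gamma_0|\le Cb,\qquad\ddot\gamma_{b,\delta}\le\ddot\gamma_0+Cb|\lambda|^{-1}I .
\]
\end{lemma}

\begin{proof}
By homogeneity we may work on $\{\tr=1\}$, where the support of $\chi$ is compact. By \eqref{eq:beta}, the function $\chi\lambda_2\beta_\delta(\xi)$ is bounded in $C^1$ independently of $\delta$. Its Hessian is the sum of the nonnegative term $\chi\lambda_2\beta_\delta''(\xi)\,d\xi\otimes d\xi$ and terms bounded independently of $\delta$. This gives the two inequalities. The remaining claims hold for small $b$ because, on the support of $\chi$ in $\{\tr=1\}$, the quantities $\gamma_0$ and $\dot\gamma_0^i$ are uniformly positive and $\gamma_0$ is uniformly concave.
\end{proof}

\section{Translating solutions as blow-up limits}\label{sec:translators}

In this section $\gamma$ is any concave speed satisfying \eqref{eq:comparable}. The constants $c$ and $C$ depend only on $\gamma$ and $\gamma_0$.

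\begin{definition}
A function $f$ of $w=(y,z)$ is \emph{monotone} if it depends only on $|y|$ and $|z|$, is nondecreasing in each of them, and $f(r\cos\theta\,e_y+r\sin\theta\,e_z)$ is nondecreasing in $\theta\in[0,\pi/2]$ for each $r>0$.
\end{definition}

\begin{proposition}\label{prop:translator}
Fix $q,\sigma>0$. There are $L_j\to\infty$ and compact embedded solutions $M^j_t$, $t\in[0,L_j^{3/2}]$, whose initial data satisfy part (i) of Theorem \ref{thm:main}, with the following property. For suitable $P_j\in M^j_{L_j}$ and $\eta_j\le CL_j^{-1/2}$, the solutions
\[
\eta_j^{-1}\big(M^j_{L_j+\eta_j^2t}-P_j\big)
\]
converge smoothly on compact sets to a translating entire graph $\{x=f(w)+t\}$. The graph has $\lambda\in\Gamma'$ and inscribed radius at least $c/G$. The function $f$ is monotone and satisfies
\begin{equation}\label{eq:growth}
0\le f(w)\le C_0|w|^2,\qquad f(re_z)\ge c_0r^2\quad\text{for all }r>0,
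\end{equation}
as well as $f((1+q)\sigma e_y)=f(\sigma e_z)$.
\end{proposition}

\subsection{The initial data}
Let $L$ be large and let $s\in[1,L^2]$. For $p=(p_x,p_y)\in\R\times\R^2$ define convex functions
\[
\ell(p)=L^4p_x+L^3\sqrt{1+(s^2-1)|p_y|^2},\qquad\phi=2+\beta(\ell).
\]
On unit vectors, $\ell(\nu_x,\nu_y)$ is the support function of a solid ellipsoid $E$ centred at $P_0=(L^4,0,0)$. Its semi-axes are $L^3$ in the $x$- and $z$-directions and $sL^3$ in the $y$-directions.

\begin{lemma}\label{lem:initial}
The function $h(\nu)=\phi(\nu_x,\nu_y)$ is the support function of a smooth convex body $\Omega_0$, whose boundary $M_0$ satisfies part (i) of Theorem \ref{thm:main} with $L_j=L$. Moreover,
\begin{equation}\label{eq:sandwich}
\conv(\{0\}\cup E)\subset\Omega_0\subset\conv(\{0\}\cup E)+\overline B_2 ,
\end{equation}
and the following hold on $M_0$:
\begin{enumerate}[(a)]
\item $y_1\nu_{y_1}\ge0$ and $z_1\nu_{z_1}\ge0$, and $J\ge0$ where $y_1,z_1\ge0$;
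\item $\langle X,\nu\rangle+6L\nu_x\le0$ where $x<L^4/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=\phi-p\cdot D\phi$. Since $p\cdot D\ell\le\ell$, \eqref{eq:beta} gives $R\ge1$. On the unit sphere,
\[
\nabla^2h+hg=Rg+D^2\phi|_{\nu^\perp},
\]
and $D^2\phi$ is nonnegative of rank at most three. So $h$ is the support function of a smooth, strictly convex body, and $\lambda_4=\dots=\lambda_n=1/R\le1$. The boundary point with normal $\nu$ is
\[
X=(D\phi,0)+R\nu .
\]
The ball of radius $R$ about $(D\phi,0)$ lies in $\Omega_0$, because its support function is a tangent plane to the convex function $\phi$. Thus the inscribed radius is $R$. The inclusions \eqref{eq:sandwich} follow from \eqref{eq:beta}, and they imply the diameter bound.

Part (a) follows from the formula for $X$, since $D_{p_y}\phi$ is a nonnegative multiple of $\nu_y$. For (b), note that where $\ell\ge1$ we have $R\le2+L^3$, and so $x=L^4+R\nu_x\ge L^4/2$. Where $\ell\le1$ we have $h\le3$ and $\nu_x\le-1/(2L)$.
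\end{proof}

Let $M_t$ be the solution starting from $M_0$. It is invariant under $O(2)\times O(d)$, and under $O(n)$ if $s=1$. Initially $G\ge\lambda_n/C_0$. Therefore $\lambda\in\Gamma'$, and the inscribed radius is at least $1/(C_0G)$, for as long as the solution exists.

\subsection{Estimates from Jacobi fields}

\begin{lemma}\label{lem:global}
For large $L$ the solution is smooth on $[0,L^{3/2}]$. On this interval, the inequalities in Lemma \ref{lem:initial}(a) persist, $S_P\ge0$ for every $P\in\Omega_0$, and
\begin{equation}\label{eq:S}
0\le S_0\le7L\qquad\text{where }x\le L^4/4 .
\end{equation}
\end{lemma}

\begin{proof}
By convexity, $S_P\ge0$ initially if $P\in\Omega_0$, and the maximum principle preserves this. Next, $\nu_{y_1}$ vanishes on $\{y_1=0\}$ and $\nu_{z_1}$ vanishes on $\{z_1=0\}$, by symmetry. Hence $J$ vanishes on both sets. So the maximum principle, applied in the corresponding halves and quarter of $M$, preserves (a).

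At $t=0$ we have $S_{P_0}\ge L^3$ and $G\le C$. Hence $S_{P_0}\ge cL^3G$ for all times, which gives
\[
(cL^3-2t)G\le|X-P_0|\le3L^5 .
\]
Thus $G\le CL^2$ for $t\le L^{3/2}$, and the solution exists on this interval.

Now consider
\[
\mathcal B=4L^5\exp\big(C_1L^4t+L^2(x-L^4/2)\big).
\]
Since $\dot\gamma^{pq}A^2_{pq}\le CL^4$, the function $\mathcal B$ is a supersolution of the Jacobi equation for a suitable constant $C_1$. By Lemma \ref{lem:initial}(b), the inequality $S_0+6L\nu_x\le\mathcal B$ holds at $t=0$, and so it holds at all later times. If $x\le L^4/4$ and $t\le L^{3/2}$, the exponent in $\mathcal B$ is at most $C_1L^{11/2}-L^6/4$. So $\mathcal B\le1$ there for large $L$, and \eqref{eq:S} follows.
\end{proof}

\begin{lemma}\label{lem:tip}
For large $L$, the set $\Omega_L$ meets the $x$-axis. Its first point $P=(x_P,0,0)$ on the axis depends continuously on $s$ and satisfies $cL^{3/2}\le x_P\le CL^{3/2}$. The arrival time $u$ is defined on $B_1(P)$, and $cL\le u\le CL$ there.
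\end{lemma}

\begin{proof}
By \eqref{eq:sandwich}, $\Omega_0$ contains the ball of radius $x/L$ about $(x,0,0)$ whenever $0<x\le L^4$. Comparison with shrinking spheres shows that $P$ exists and $x_P\le CL^{3/2}$.

Also by \eqref{eq:sandwich}, we have $x\ge-2$ and $|z|^2\le C_2(1+x^2/L^2)$ on $\Omega_0$. Every hyperplane meets the $z$-space in at least $d-1\ge1$ dimensions. Hence, for large $L$,
\[
(\partial_t-\dot\gamma^{pq}\nabla_p\nabla_q)\big(|z|^2-C_2x^2/L^2\big)\le-c .
\]
The maximum principle gives $ct\le C_2(1+x^2/L^2)$ on $M_t$. Therefore $x\ge cL\sqrt t$ on $\Omega_t$ once $t\ge C$. This proves the lower bound for $x_P$, and shows that $B_1(P)$ is disjoint from $\Omega_t$ when $t\ge CL$. On the other hand, $\Omega_0$ contains the ball of radius $c\sqrt L$ about $P$, so $B_1(P)\subset\Omega_t$ for $t\le cL$.

Finally, $M_L$ meets the axis orthogonally, by symmetry. Hence $P$ depends continuously on $s$.
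\end{proof}

\subsection{Passing to the limit}
Let $\eta=2L/x_P$, which is comparable to $L^{-1/2}$, and define
\[
\tilde u(X)=\eta^{-2}\big(u(P+\eta X)-L\big),\qquad|X|<1/\eta .
\]
This is the arrival time of a rescaled solution, whose speed is $\tilde G=\eta G$. By Lemma \ref{lem:global}, $-\tilde u(x,\cdot)$ is monotone for each $x$.

\begin{lemma}\label{lem:limit}
Let $L_j\to\infty$ and $s_j\in[1,L_j^2]$. Along a subsequence, $\tilde u_j$ converges locally uniformly to $x-f(w)$, and the level sets converge smoothly. The function $f$ is smooth and monotone on $\R^n$ and satisfies \eqref{eq:growth}. If $s_j=L_j^2$, then $f$ is independent of $y$.
\end{lemma}

\begin{proof}
We have $S_0=x_P\nu_x+\langle X-P,\nu\rangle+2tG$. So \eqref{eq:S} gives
\begin{equation}\label{eq:almost}
\Big|\nu_x+\frac tL\,\tilde G\Big|\le CL^{-1/2}\qquad\text{in }B_1(P).
\end{equation}
Since $t$ is comparable to $L$ in this ball, $\tilde G\le C$. On the axis $\nu=\pm e_x$, so there $\nu=-e_x$ and $\tilde G\ge c$. By monotonicity, it follows that
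\[
\tilde u(x,w)\le\tilde u(x,0)\le C|x| .
\]

Next we bound $|D\tilde u|=1/\tilde G$. At a point $X$, the rescaled solution has an inscribed ball of radius $r=1/(C_0\tilde G)$. If $r\ge2$, comparison with a shrinking sphere gives $\tilde u(X-\nu)\ge\tilde u(X)+cr$. Hence in all cases
\[
|D\tilde u|\le C(1+|x|+|\tilde u|)\qquad\text{for }|X|<1/\eta-1 .
\]
As $\tilde u(0)=0$, the functions $\tilde u_j$ are uniformly Lipschitz on compact sets. On such sets $t/L_j\to1$, and so \eqref{eq:almost} gives $\partial_x\tilde u_j=-\nu_x/\tilde G\to1$ uniformly. The level sets are thus graphs over the $w$-space, with locally bounded slope and curvature. Lemma \ref{lem:interior} gives the convergence. The limit $f$ is monotone, $f(0)=0$, and
\[
\gamma(B\,D^2f\,B)=1,\qquad B=(I+Df\otimes Df)^{-1/2}.
\]

Suppose that $f(re_z)<c_0r^2$ for some $r$. By monotonicity, $f-c_0|w|^2$ is then negative on $\{|w|=r\}$, so it has an interior maximum in $\{|w|\le r\}$. There $B\,D^2f\,B\le2c_0I$, which gives the contradiction $1\le2c_0\gamma_0(1,\dots,1)$.

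Suppose that $f(re_z)>C_0r^2$ for some $r$. Then $f-C_0|z|^2$ attains its minimum over $\{|z|\le r\}$ at an interior point with $y=0$. There $Df$ lies in the $z$-space. So $B\,D^2f\,B$ is nonnegative and has $d-1=n-3$ eigenvalues which are at least $2C_0$. This gives the contradiction $1\ge2C_0\gamma(0,0,0,1,\dots,1)\ge2$. Since $f(w)\le f(|w|e_z)$, we have proved \eqref{eq:growth}.

Finally let $s=L^2$. By \eqref{eq:sandwich}, the point $P'=P+Lx_Pe_y$ lies in $\Omega_0$. The inequality $S_{P'}\ge0$ gives
\[
\nu_{y_1}\le\frac{1+2tG}{Lx_P}\le\frac CL\qquad\text{in }B_1(P).
\]
Hence $\partial_{y_1}f\le0$ everywhere, and by symmetry $f$ is independent of $y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:translator}]
For large $L$, the quantity
\[
\tilde u(\sigma e_z)-\tilde u((1+q)\sigma e_y)
\]
is a continuous function of $s\in[1,L^2]$. At $s=1$ it is nonnegative, by $O(n)$-symmetry and monotonicity. At $s=L^2$ it is negative for large $L$, because by Lemma \ref{lem:limit} each of its subsequential limits is at most $-c_0\sigma^2$. Choose $s$ so that it vanishes, and apply Lemma \ref{lem:limit} once more. The condition $\lambda\in\Gamma'$ and the bound on the inscribed radius pass to the limit.
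\end{proof}

\section{Cross-sections of convex translators}\label{sec:sections}

\begin{definition}
For $q\in[0,1]$, let $\cN(\gamma,q)$ be the set of convex, monotone functions $V$ on $\R^n$ such that:
\begin{enumerate}[(a)]
\item $V$ satisfies \eqref{eq:growth}, and $V((1+q)e_y)=V(e_z)$;
\item the level sets $N_t=\{V=-t\}$, $t<0$, form a smooth family, and $\R\times N_t$ solves \eqref{eq:flow} with $\lambda\in\Gamma'$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:compact}
Consider concave speeds satisfying \eqref{eq:comparable}, with $\Lambda^{-1}\le\dot\gamma^i\le\Lambda$ on $\Gamma'$.
\begin{enumerate}[(a)]
\item On compact time intervals, the hypersurfaces $N_t$ arising from $V\in\cN(\gamma,q)$ satisfy $C^{2,\alpha}$-estimates which are uniform in $\gamma$, $q$ and $V$.
\item Let $\gamma_j\to\gamma_0$ in $C^1_{\mathrm{loc}}$, $q_j\to q$ and $V_j\in\cN(\gamma_j,q_j)$. Then a subsequence converges to an element of $\cN(\gamma_0,q)$. The level sets converge in $C^2$, and smoothly if $\gamma_j=\gamma_0$.
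\item Fix $\gamma$ and $q\in(0,1]$, and let $f_\sigma$ be a function given by Proposition \ref{prop:translator}. If $f_\sigma$ is convex for a sequence $\sigma\to\infty$, then $\cN(\gamma,q)$ is nonempty.
\end{enumerate}
\end{lemma}

\begin{proof}
Convexity and \eqref{eq:growth} bound $|DV|$ on compact sets. We have $V\ge c_0$ on $\{|w|=2\}$, and hence $V\ge c_0|w|/2$ for $|w|\ge2$. So on compact time intervals $N_t$ stays in a fixed annulus. By convexity, $|DV|\ge V/|w|$. Thus $G=1/|DV|$ is bounded above and away from zero. A convex hypersurface enclosing a fixed ball is locally a graph of bounded slope, so (a) and (b) follow from Lemma \ref{lem:interior}.

For (c), put $V_\sigma(w)=\sigma^{-2}f_\sigma(\sigma w)$. These functions are convex and monotone, and satisfy condition (a) of the definition. The hypersurfaces
\[
\{V_\sigma(w)-x/\sigma=-t\}
\]
are rescalings of the translators, and so they solve \eqref{eq:flow}. For large $\sigma$, the bounds just proved hold for them on compact subsets of $\R^{n+1}\times(-\infty,0)$. Along a subsequence $V_\sigma\to V$, and the hypersurfaces converge smoothly to $\R\times\{V=-t\}$.
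\end{proof}

\subsection{The support function}
Let $V\in\cN(\gamma,q)$, and suppose $N_t$ is strictly convex on some time interval. Its support function is a function $h(\theta,t)$, where $\theta\in[0,\pi/2]$ is defined by $|\nu_y|=\cos\theta$ and $|\nu_z|=\sin\theta$. We use primes for $\theta$-derivatives. The principal radii are
\[
r_1=h+h'',\qquad r_2=h-h'\tan\theta,\qquad r_3=h+h'\cot\theta,
\]
with multiplicities $1$, $1$ and $d-1$. At $\theta=0$ we have $r_1=r_3$, and at $\theta=\pi/2$ we have $r_1=r_2$. The flow becomes
\[
-h_t=G=\Phi(r_1,r_2,r_3):=\gamma(0,r_1^{-1},r_2^{-1},r_3^{-1},\dots,r_3^{-1}).
\]
Set $a_i=-\partial\Phi/\partial r_i>0$ and
\[
\cL v=a_1(v''+v)+a_2(v-v'\tan\theta)+a_3(v+v'\cot\theta).
\]
This is the restriction to invariant functions of the linearised operator on $S^{n-1}$. Writing $Z=G_t$, and differentiating the equation twice in time, we find
\begin{equation}\label{eq:Z}
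Z=\cL G,\qquad(\partial_t-\cL)Z=\ddot\Phi^{ij}\,\partial_tr_i\,\partial_tr_j .
\end{equation}
Since $V$ is convex, the region bounded by $N_{(t+t')/2}$ contains the Minkowski average of those bounded by $N_t$ and $N_{t'}$. So $h$ is concave in $t$. This is the Harnack inequality
\begin{equation}\label{eq:harnack}
Z\ge0 .
\end{equation}

\subsection{Solutions close to the sphere}
Let $\bar\gamma=\gamma_0(0,1,\dots,1)$. The sphere of radius $\varrho(t)=\sqrt{-2\bar\gamma t}$ in $\R^n$, times a line, moves with speed $\gamma_0$. Define $t_0$ by $\varrho(t_0)=1$, and let $\mathcal I=[2t_0,t_0/2]$.

\begin{lemma}\label{lem:sphere}
If $q>0$ is sufficiently small, the following holds for every $V\in\cN(\gamma_0,q)$. The hypersurfaces $N_t$ are strictly convex for $t\in\mathcal I$. The function $(r_2/r_3)(0,t)$ has negative derivative on $\mathcal I$, and takes the value $1+2q$ in the interior of $\mathcal I$.
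\end{lemma}

\begin{proof}
Let $0<q_j\to0$ and $V_j\in\cN(\gamma_0,q_j)$. It suffices to verify the claims along a subsequence. By Lemma \ref{lem:compact} we may assume that $V_j\to V\in\cN(\gamma_0,0)$. By monotonicity, the level set of $V$ through $e_z$ is the unit sphere. The Jacobi field $J$ of the limit is nonnegative on $\{y_1,z_1>0\}$ and vanishes at this time. By the strong maximum principle it vanishes at all earlier times, so the earlier level sets are round. The later ones are round by uniqueness. In view of \eqref{eq:growth}, the limit is the sphere of radius $\varrho(t)$. The convergence is smooth, so $N^j_t$ is strictly convex on any compact time interval for large $j$.

Consider
\[
\psi=r_2-r_3=-\frac{h'}{\sin\theta\cos\theta},
\]
which is nonnegative by monotonicity. Differentiating $h_t=-\Phi$ in $\theta$ gives
\[
\psi_t=a_1\psi''+\big((2a_1+a_3)\cot\theta-(2a_1+a_2)\tan\theta\big)\psi'-(3a_1+a_2+a_3)\psi .
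\]
Regard functions of $\theta$ as invariant functions on the unit sphere $S^{n+3}\subset\R^4\times\R^n$. On such functions the Laplacian is
\[
\Delta=\partial_\theta^2+((n-1)\cot\theta-3\tan\theta)\partial_\theta .
\]
By the symmetry of $\gamma_0$, we have $a_3=(n-3)a_1$ at $\theta=0$ and $a_2=a_1$ at $\theta=\pi/2$. Hence $\psi_j$ solves a linear parabolic equation with smooth coefficients on $S^{n+3}$. These equations converge smoothly to
\begin{equation}\label{eq:linear}
\psi_t=a\big(\Delta\psi-(n+1)\psi\big),\qquad a=\frac{\bar\gamma}{(n-1)\varrho^2}.
\end{equation}
At the time $-V_j(e_z)$, which tends to $t_0$, we have
\[
\int_0^{\pi/2}\psi_j\sin\theta\cos\theta\,d\theta=h_j(0)-h_j(\pi/2)=q_j .
\]
The parabolic Harnack inequality bounds $\psi_j/q_j$ at earlier times, and the maximum principle then bounds it at later times. So a subsequence converges smoothly to a nonnegative solution $\psi$ of \eqref{eq:linear} on $S^{n+3}\times(-\infty,0)$.

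Since $\varrho_t=-(n-1)a\varrho$, the function $\varrho^{-(n+1)/(n-1)}\psi$ solves the heat equation in the time variable $\int a\,dt$, which ranges over $\R$. A nonnegative ancient solution of the heat equation on a closed connected manifold is constant. By our normalisation the constant is $2$. Therefore, for $V_j$,
\[
q_j^{-1}\big(r_2/r_3-1\big)\longrightarrow2\varrho^{2/(n-1)}
\]
smoothly. The limit has negative time derivative and equals $2$ at $t_0$, which proves the lemma.
\end{proof}

\section{Failure of the Harnack inequality}\label{sec:harnack}

Fix $q\in(0,1]$ as in Lemma \ref{lem:sphere}, and take $\mu=1/(1+2q)$ in the definition \eqref{eq:speed} of $\gamma_{b,\delta}$. The aim of this section is the following result.

\begin{proposition}\label{prop:empty}
There is $b_1\in(0,b_0]$ such that, for each $b\in(0,b_1]$, the set $\cN(\gamma_{b,\delta},q)$ is empty for all sufficiently small $\delta$.
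\end{proposition}

We work with the scale-invariant function $\omega=r_2G$, which satisfies
\begin{equation}\label{eq:omega_t}
\omega_t=r_2Z-G(G-G'\tan\theta).
\end{equation}
We first show that, when $b$ is small, the crease is crossed at a definite rate whatever the value of $\delta$. Only a one-sided bound can be expected, and it comes from the concavity of the speed.

\begin{lemma}\label{lem:crossing}
There are $b_1,c>0$ such that the following holds whenever $b\le b_1$, $\delta\le1$ and $V\in\cN(\gamma_{b,\delta},q)$. For $t\in\mathcal I$, the hypersurface $N_t$ is strictly convex, with $c\le r_i\le1/c$. There is a time $t_*$ such that $(r_3/r_2)(0,t_*)=\mu$ and $[t_*-c^2,t_*]\subset\mathcal I$. On $[0,c]\times[t_*-c^2,t_*]$ we have
\[
\chi=1,\qquad\lambda_2=1/r_2,\qquad Z\le1/c,\qquad\omega_t\le-c .
\]
\end{lemma}

\begin{proof}
Take $b_j\to0$, arbitrary $\delta_j\le1$, and $V_j\in\cN(\gamma_{b_j,\delta_j},q)$. It suffices to show that, along a subsequence, the conclusion holds with a fixed $c$. By Lemmas \ref{lem:speed} and \ref{lem:compact} we may assume $V_j\to V\in\cN(\gamma_0,q)$. Quantities without the index $j$ will refer to this smooth limit. By Lemma \ref{lem:sphere}, the principal radii converge uniformly on $\mathcal I$, and hence so do the coefficients of $\cL_j$.

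Each $G_j$ solves $(\partial_t-\cL_j)G_j=0$ on $S^{n-1}\times\mathcal I$. By (P1), the sequence $G_j$ is bounded in $W^{2,1}_p$ on interior time intervals, for every $p<\infty$. Applying (P1) to
\[
(\partial_t-\cL)(G_j-G)=(\cL_j-\cL)G_j
\]
shows that $G_j\to G$ in these spaces. In particular $G_j'\to G'$ uniformly, while $Z_j$ and the time derivatives of the radii converge in every $L^p$.

By Lemma \ref{lem:speed}, as quadratic forms along the solutions, we have $\ddot\Phi_j\le\ddot\Phi+o(1)I$. So \eqref{eq:Z} gives
\[
(\partial_t-\cL_j)(Z_j-Z)\le g_j,
\]
where $g_j\to0$ in $L^p$. From (P2) we conclude that $Z_j\le Z+o(1)$ uniformly on interior time intervals. By \eqref{eq:omega_t}, we also have $\partial_t\omega_j\le\omega_t+o(1)$ for $\theta\le\pi/4$.

For the limit solution, $\omega=\gamma_0(0,1,r_2/r_3,\dots,r_2/r_3)$ at $\theta=0$. By Lemma \ref{lem:sphere}, there is an interior time $t_*$ at which $r_3/r_2$ crosses the value $\mu$ transversally, and $\omega_t(0,t_*)<0$. At this point the curvature is a multiple of $\lambda^*$. Uniform convergence of the radii gives crossing times $t_{*,j}\to t_*$, and all of the stated conditions hold on a fixed neighbourhood of $(0,t_*)$ for large $j$.
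\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:empty}]
Fix $b\le b_1$, and suppose that $\delta_j\to0$ and $V_j\in\cN(\gamma_{b,\delta_j},q)$. We translate the solutions in time and rescale them by bounded factors, so that the crossing in Lemma \ref{lem:crossing} occurs at time $0$, with $r_2(0,0)=1$. Then
\[
r_1=r_3=\mu,\qquad G=\omega=\omega_*\qquad\text{at }(0,0).
\]
We regard functions of $\theta$ as radial functions of $\zeta\in\R^d$, with $\theta=|\zeta|$, and write $Q_r=\{|\zeta|<r,\ -r^2<t\le0\}$. Near the origin, $\cL$ is then uniformly elliptic with bounded coefficients. We often omit the index $j$, and all constants are independent of it.

On a fixed cylinder $Q_c$, Lemma \ref{lem:crossing} and \eqref{eq:harnack} give
\begin{equation}\label{eq:bounds}
0\le Z\le C,\qquad\omega_t\le-c .
\end{equation}
The radii are equicontinuous there, by Lemma \ref{lem:compact}(a).

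\emph{Step 1: second derivatives of the speed.} The equation $\cL G=Z$ reads
\[
G''+\Big(\frac{a_3}{a_1}\cot\theta-\frac{a_2}{a_1}\tan\theta\Big)G'=O(1).
\]
After decreasing $c$, the coefficient of $G'$ is positive and at most $C/\theta$. Since $G'(0,t)=0$, we obtain $|G'|\le C\theta$, and then $|G''|\le C$. Hence $|\partial_tr_i|\le C$. Now \eqref{eq:Z} and Lemma \ref{lem:speed} give
\begin{equation}\label{eq:sub}
(\partial_t-\cL)Z\le C\qquad\text{on }Q_c .
\end{equation}

\emph{Step 2: a scale at which $Z$ is almost constant.} The function $m_j(r)=\sup_{Q_r}Z_j$ is nondecreasing and takes values in $[0,C]$. Divide $[\delta_j^{1/4},\delta_j^{1/8}]$ into intervals whose endpoints have a common ratio $K_j^2$. Do this so that both $K_j$ and the number of intervals tend to infinity. By the pigeonhole principle, one of these intervals $[s_j/K_j,K_js_j]$ satisfies
\[
m_j(K_js_j)-m_j(s_j/K_j)\to0 .
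\]
Note that $K_js_j\to0$ and $\delta_j/s_j^2\to0$. Pass to a subsequence along which $m_j(K_js_j)\to Z_\infty$.

The functions $m_j(K_js_j)-Z_j(s_j\zeta,s_j^2t)$ are nonnegative on $Q_{K_j}$, and their infima over $Q_{1/K_j}$ tend to zero. By \eqref{eq:bounds} and \eqref{eq:sub}, they are supersolutions of uniformly parabolic equations up to an error $O(s_j^2)$. From (P3) and boundedness we deduce that
\begin{equation}\label{eq:Zconst}
Z_j(s_j\zeta,s_j^2t)\to Z_\infty\qquad\text{in }L^1_{\mathrm{loc}}\big(\R^d\times(-\infty,0)\big).
\end{equation}

\emph{Step 3: the blow-up.} By Step 1, along a subsequence, the functions
\[
s_j^{-2}\big(G_j(s_j\zeta,s_j^2t)-\omega_*\big)
\]
converge locally uniformly on $\{t\le0\}$ to a radial function $\hat G$. Their time derivatives and spatial Hessians converge weakly-$*$ in $L^\infty_{\mathrm{loc}}$. The identities
\[
r_2'=(r_2-r_1)\tan\theta,\qquad\partial_tr_2=-G+G'\tan\theta,
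\]
together with equicontinuity, show that
\[
s_j^{-2}\big(r_2(s_j\zeta,s_j^2t)-1\big)\to\tfrac12(1-\mu)|\zeta|^2-\omega_*t .
\]
Hence $s_j^{-2}(\omega_j(s_j\zeta,s_j^2t)-\omega_*)$ converges locally uniformly to
\[
\hat\omega=\hat G+\omega_*\big(\tfrac12(1-\mu)|\zeta|^2-\omega_*t\big).
\]
By \eqref{eq:omega_t} and \eqref{eq:Zconst}, the functions $(\partial_t\omega_j)(s_j\zeta,s_j^2t)$ converge in $L^1_{\mathrm{loc}}$ to the constant $-\kappa:=Z_\infty-\omega_*^2$. By \eqref{eq:bounds}, $\kappa>0$. Thus
\[
\hat\omega(\zeta,t)=\varphi(\zeta)-\kappa t,
\]
where $\varphi$ is radial, of class $C^{1,1}_{\mathrm{loc}}$, and $\varphi(0)=0$.

\emph{Step 4: the limiting equation.} Define the smooth, zero-homogeneous function
\[
\Theta(r_1,r_2,r_3)=r_2\,\gamma_0(0,r_1^{-1},r_2^{-1},r_3^{-1},\dots,r_3^{-1}).
\]
On $Q_c$, the definition \eqref{eq:speed} says that $\xi=\omega_*-\Theta$ and $\omega=\Theta-b\beta_{\delta_j}(\xi)$. Therefore
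\begin{equation}\label{eq:twophase}
\frac{\omega_t}{1+b\beta'_{\delta_j}(\xi)}=\Theta_t
=-\Theta_1(G+G'')-\Theta_2(G-G'\tan\theta)-\Theta_3(G+G'\cot\theta),
\end{equation}
where $\Theta_i=\partial\Theta/\partial r_i$. At $(r_1,r_2,r_3)=(\mu,1,\mu)$, symmetry and Euler's identity give
\[
\Theta_1=-\alpha,\qquad\Theta_3=-(d-1)\alpha,\qquad\Theta_2=d\alpha\mu
\]
for some $\alpha>0$. So the right-hand side of \eqref{eq:twophase}, evaluated at $(s_j\zeta,s_j^2t)$, converges weakly to
\[
\alpha\big(\Delta\hat G+d(1-\mu)\omega_*\big)=\alpha\Delta\hat\omega=\alpha\Delta\varphi .
\]

For the left-hand side, we use $\omega_*-\omega=\xi+b\beta_{\delta_j}(\xi)$. This shows that $\xi$ has the sign of $\omega_*-\omega$, and that $|\xi|\ge\frac12|\omega_*-\omega|$. Since $\delta_j/s_j^2\to0$, the rescalings of $\beta'_{\delta_j}(\xi)$ converge pointwise to $1$ where $\hat\omega<0$, and to $0$ where $\hat\omega>0$. The set $\{\hat\omega=0\}$ has measure zero, because $\kappa>0$. We conclude that, for almost every $(\zeta,t)$ with $t<0$,
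\begin{equation}\label{eq:final}
\alpha\Delta\varphi(\zeta)=
\begin{cases}
-\kappa&\text{if }\kappa t<\varphi(\zeta),\\
-\kappa/(1+b)&\text{if }\kappa t>\varphi(\zeta).
\end{cases}
\end{equation}

In particular $\Delta\varphi<0$ almost everywhere. Since $\varphi$ is radial and $\varphi(0)=0$, it follows that $\varphi(\zeta)<0$ for $\zeta\ne0$. For each such $\zeta$, both cases in \eqref{eq:final} therefore occur on intervals of negative times. But the left-hand side does not depend on $t$, while $b>0$ and $\kappa>0$. This is a contradiction.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:translator}]
Choose $q$ and $\mu$ as in Section \ref{sec:harnack}. By Lemma \ref{lem:speed}, we can fix $b\in(0,b_1]$ so that $|\dot\gamma_{b,\delta}-\dot\gamma_0|\le\tau$ for every $\delta$. By Proposition \ref{prop:empty}, we can then fix $\delta>0$ so that $\cN(\gamma_{b,\delta},q)$ is empty. Let $\gamma=\gamma_{b,\delta}$. This is a smooth concave speed, and it agrees with $\gamma_0$ outside the support of $\chi$.

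By Lemma \ref{lem:compact}(c), the functions $f_\sigma$ which Proposition \ref{prop:translator} provides for this speed are non-convex for all large $\sigma$. Fix one of them and call it $f$. Its graph has all the properties claimed in Theorem \ref{thm:translator}.

At some point of the graph of $f$ we have $\lambda_1<0<G$. The graph is a smooth limit of the hypersurfaces $\eta_j^{-1}(M^j_{L_j}-P_j)$, and $\eta_j\le CL_j^{-1/2}$. Hence there is $\varepsilon>0$ such that, for all large $j$, some point of $M^j_{L_j}$ satisfies $G\ge\varepsilon\sqrt{L_j}$ and $\lambda_1\le-\varepsilon G$. This proves Theorem \ref{thm:main}.
\end{proof}

\end{document}
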